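\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\E{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\Bin{\mathrm{Bin}}

\begin{document}

\title{A short proof of the capacity expansion\\ of the deletion channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanoria and Montanari showed that the binary deletion channel with
deletion probability $d$ has capacity
$1+d\log d-A_1d+O(d^{3/2-\epsilon})$, for an explicit constant $A_1$,
and that iid uniform inputs attain this expansion. We give a short
elementary proof, which also reduces the error to $O(d^2\log(1/d))$.
It rests on two facts. For every input word, the entropy of the output
is close to a sum of binomial entropies, one for each run of the word.
This sum cannot increase when bits are deleted.
\end{abstract}

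\section{Introduction}

In the binary deletion channel each input bit is lost with probability
$d$, independently of the others. The receiver sees the surviving bits
in order, with no indication of the gaps. No formula is known for the
capacity $C(d)$, but Kanoria and Montanari \cite{KM10} determined its
behavior for small $d$. We prove their theorem in the following sharper
form.

\begin{thm}\label{thm:main}
As $d\to0$,
\begin{equation}\label{eq:main}
C(d)=1+d\log d-A_1d+O\big(d^2\log(1/d)\big),
\end{equation}
where $A_1=\log(2e)-\sum_{l\ge1}2^{-l-1}\,l\log l$. The rate of the iid
Bernoulli$(1/2)$ input is within $O(d^2\log(1/d))$ of $C(d)$.
\end{thm}

All logarithms are binary. The main theorem of \cite{KM10} is the same
statement with both errors replaced by $O(d^{3/2-\epsilon})$, for every
$\epsilon>0$, so it follows from Theorem~\ref{thm:main}.

The difficulty lies in the converse. We attach to each word a cost $B$,
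which is a sum over its runs, and show that $H(Y|X)$ is nearly
$\E B(X)$ whatever the law of the input $X$. The output $Y$ never costs
more than the input. Hence $I(X;Y)$ is at most $H(Y)-\E B(Y)$, up to a
small error. This expression involves only the output, and one
application of Jensen's inequality bounds it. Nothing needs to be known
about the optimal input.

\subsection{Related work}

The proof in \cite{KM10} reduces to stationary ergodic inputs, shows
that a good input has nearly geometric run lengths, breaks up long
runs, and estimates $H(Y|X)$ through a modified deletion process. We
need none of these four steps. We do keep the idea behind the last one,
which is to pay for a sparse set of troublesome deletions by its
entropy. In \cite{KM10} two deletions in one run count as troublesome,
so the density of the set depends on the run lengths. The set used in
our Lemma~\ref{lem:noise} has expected density at most $d^2$ for every
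input word.

By a much longer argument, Kanoria and Montanari later showed
\cite{KM13} that the remainder in \eqref{eq:main} is
$A_2d^2+O(d^{3-\epsilon})$, with $A_2\approx1.678$. Our error term is
therefore one logarithm away from the truth; we do not recover $A_2$.
Kalai, Mitzenmacher and Sudan \cite{KMS} obtained the term $d\log d$,
but not $A_1$, by a counting argument. The survey \cite{CR} covers
these results.

Our achievability argument is essentially that of Rahmati and Duman
\cite{RD}, and is included for completeness. Side information about
deleted runs was used by Diggavi, Mitzenmacher and Pfister \cite{DMP}
and by Venkataramanan, Tatikonda and Ramchandran \cite{VTR}. Comparing
the output with an auxiliary distribution, as we do in
Lemma~\ref{lem:output}, is a standard device
\cite{DMP,Cheraghchi,Soysal}. In particular, Papailiopoulos \cite{Pap}
combines an auxiliary law on output runs with the modified deletions of
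\cite{KM10} to obtain computer-assisted upper bounds for small $d$.
What we add is the uniform lower bound in Lemma~\ref{lem:noise} and the
transfer of the cost to the output in Lemma~\ref{lem:monotone}.

\section{Preliminaries}

Let $X$ be a random input in $\{0,1\}^n$ and let $Y$ be the channel
output. Its length $|Y|$ has mean $n(1-d)$. Apart from the basic rules
of entropy, the only result we quote is Dobrushin's coding theorem.

\begin{thm}[\cite{Dobrushin}]\label{thm:dob}
The capacity of the deletion channel is
\[
C(d)=\lim_{n\to\infty}\frac1n\max_{p_X}I(X;Y),
\]
where the maximum is over all distributions on $\{0,1\}^n$.
\end{thm}

As in \cite{KM10}, the rate of an input process is its mutual
information per input bit. For the iid Bernoulli$(1/2)$ process it is
\[
I^*(d)=\liminf_{n\to\infty}\frac1n I(X;Y),\quad
X\text{ uniform on }\{0,1\}^n.
\]
(The limit exists, but we do not need this.) By Theorem~\ref{thm:dob},
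$I^*(d)\le C(d)$.

Let $h$ be the binary entropy function. We assume throughout that
$0<d\le1/10$, so that $h(d)<1/2$. The constants in $O(\cdot)$ are
absolute.

A \emph{run} of a word is a maximal block of equal consecutive bits.
Let $b(l)$ be the entropy of the binomial distribution $\Bin(l,d)$. The
\emph{cost} of a word $x$ with run lengths $l_1,\dots,l_k$ is
\[
B(x)=\sum_{j=1}^k b(l_j),
\]
and the empty word has cost $0$. Finally, put
\[
\beta=\sum_{l\ge1}2^{-l-1}b(l),\qquad
Z=\sum_{l\ge1}2^{-(1-\beta)l-b(l)}.
\]
The number $\beta$ is the mean cost per bit of a long uniform word, and
$Z$ is a normalizing constant.

\section{Proof of the main theorem: Outline}

We state four lemmas and deduce Theorem~\ref{thm:main} from them. They
are proved in Section~\ref{sec:proofs}. The first identifies the cost
of a word with the entropy that the channel adds to it.

\begin{lemma}\label{lem:noise}
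For every $x\in\{0,1\}^n$,
\[
B(x)-n\,h(d^2)\le H(Y|X=x)\le B(x).
\]
\end{lemma}

The second evaluates the two constants.

\begin{lemma}\label{lem:constants}
Let $c=\sum_{l\ge1}2^{-l-1}\,l\log l$. Then
\[
\beta=h(d)-cd+O(d^2),\qquad 1\le Z\le1+O(d^2).
\]
\end{lemma}

The last two serve the converse. Neither mentions the channel.

\begin{lemma}\label{lem:monotone}
If $y$ is a subsequence of $x$, then $B(y)\le B(x)$.
\end{lemma}

\begin{lemma}\label{lem:output}
Every random binary word $Y$ of length at most $n$ satisfies
\[
H(Y)-\E B(Y)\le(1-\beta)\,\E|Y|+n\log Z+\log(2n+1).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For achievability, let $X$ be uniform. Given its length, $Y$ is uniform
too, so $H(Y)\ge\E|Y|=n(1-d)$. An interval of length $l$ that touches
neither end of $X$ is a run with probability $2^{-l-1}$, and there are
at most $n$ such intervals. The first and last runs cost at most
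$\log(n+1)$ each. By Lemma~\ref{lem:noise},
\[
H(Y|X)\le\E B(X)\le n\beta+2\log(n+1).
\]
Hence $I^*(d)\ge1-d-\beta$.

For the converse, let $X$ have any distribution. Lemmas
\ref{lem:noise}, \ref{lem:monotone} and \ref{lem:output}, in this
order, give
\begin{align*}
I(X;Y)&\le H(Y)-\E B(X)+n\,h(d^2)\\
&\le H(Y)-\E B(Y)+n\,h(d^2)\\
&\le n\big[(1-\beta)(1-d)+\log Z+h(d^2)\big]\\
&\qquad+\log(2n+1).
\end{align*}
By Theorem~\ref{thm:dob} we conclude that
\begin{equation}\label{eq:sandwich}
1-d-\beta\le I^*(d)\le C(d)\le1-d-\beta+\Delta,
\end{equation}
where $\Delta=d\beta+\log Z+h(d^2)$.

Lemma~\ref{lem:constants} gives $\Delta=O(d^2\log(1/d))$. Since
$h(d)=-d\log d+d\log e+O(d^2)$, it also gives
\[
1-d-\beta=1+d\log d-\big(\log(2e)-c\big)d+O(d^2).
\]
Both claims now follow from \eqref{eq:sandwich}.
\end{IEEEproof}

\section{Proofs of the Lemmas}\label{sec:proofs}

\subsection{Recovering the number of deletions in each run}

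\begin{IEEEproof}[Proof of Lemma~\ref{lem:noise}]
Fix the input $x$, with run lengths $l_1,\dots,l_k$; all entropies in
this proof refer to this input. Let $K_j$ be the number of bits deleted
from run $j$, and let $K=(K_1,\dots,K_k)$. The $K_j$ are independent
with laws $\Bin(l_j,d)$, so $H(K)=B(x)$. Since $Y$ is a function of
$K$, we have $H(Y)\le B(x)$.

\emph{Mark} a position if it is deleted and the first bit of the next
run is deleted as well. Positions in the last run are never marked. Let
$M\in\{0,1\}^n$ be the indicator vector of the marks. Each coordinate
equals $1$ with probability $d^2$ or $0$, so $H(M)\le n\,h(d^2)$. We
claim that $(Y,M)$ determines $K$. This finishes the proof, because
then
\[
B(x)=H(K)\le H(Y)+H(M)\le H(Y)+n\,h(d^2).
\]

Suppose that $K_1,\dots,K_{j-1}$ have been found. Removing the first
$\sum_{i<j}(l_i-K_i)$ bits of $Y$ leaves the output $Y'$ of runs
$j,\dots,k$. Let $a$ be the symbol of run $j$, and let $t\ge0$ be the
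number of leading $a$'s in $Y'$. There are two cases, and $M$ tells us
which one holds.

If run $j$ contains a mark, then the first bit of run $j+1$ is deleted.
So every deleted position of run $j$ is marked, and $K_j$ is the number
of marks in the run.

If run $j$ contains no mark, then $K_j=\max(l_j-t,0)$. Indeed, when
$K_j=0$ we have $t\ge l_j$. When $K_j>0$, the absence of marks means
that either $j=k$ or the first bit of run $j+1$ survives. That bit
differs from $a$, so in both situations $t=l_j-K_j$.

The claim follows by induction on $j$.
\end{IEEEproof}

\subsection{The two constants}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:constants}]
The deletion pattern of $l$ bits has entropy $l\,h(d)$. Given the
number $N\sim\Bin(l,d)$ of deletions, it is uniform over $\binom lN$
possibilities. Thus
\[
g(l):=l\,h(d)-b(l)=\E\log\binom lN\ge0.
\]
Using $\binom lN\le l^N$ for an upper bound, and keeping only the term
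$N=1$ for a lower bound, we get
\begin{equation}\label{eq:g}
(1-dl)\,d\,l\log l\le g(l)\le d\,l\log l.
\end{equation}
Put $\gamma=\sum_l2^{-l-1}g(l)$. By \eqref{eq:g}, $0\le\gamma\le cd$
and $\gamma=cd+O(d^2)$. Since $\sum_l2^{-l-1}l=1$, we have
$\beta=h(d)-\gamma$, which is the first claim.

Now write $Z=\sum_l2^{-l}\,2^{u(l)}$, where
\[
u(l)=\beta l-b(l)=g(l)-\gamma l.
\]
The first form shows that $\sum_l2^{-l}u(l)=2\beta-2\beta=0$ and that
$u(l)\le h(d)\,l\le l/2$. The second shows that
$|u(l)|\le(1+c)\,d\,l^2$. By Taylor's theorem, every real $u$ satisfies
\[
0\le2^u-1-u\ln2\le u^2\,2^{\max(u,0)}.
\]
Set $u=u(l)$, multiply by $2^{-l}$ and sum over $l$. The linear term
vanishes, leaving
\[
0\le Z-1\le(1+c)^2d^2\sum_{l\ge1}l^4\,2^{-l/2}=O(d^2).
\]
\end{IEEEproof}

\subsection{Cost and entropy of the output}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:monotone}]
Let $U\sim\Bin(l,d)$ and $V\sim\Bin(m,d)$ be independent. Then
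$H(U)=H(U+V|V)\le H(U+V)\le H(U)+H(V)$, that is,
\[
b(l)\le b(l+m)\le b(l)+b(m).
\]
Deleting one bit from a word either shortens a run, or removes a run of
length one and merges its neighbors if it has two. By the two
inequalities and $b(1)\ge0$, neither change increases $B$. Now delete
the bits one at a time.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:output}]
By the definition of $Z$,
\[
q(l)=2^{-(1-\beta)l-b(l)}/Z
\]
is a probability distribution on the positive integers. Give a word $y$
with run lengths $m_1,\dots,m_k$ the weight $Q(y)=\prod_jq(m_j)$; the
empty word has weight $1$. A nonempty word is specified by its first
bit and its run lengths, so for each $k\ge1$ the words with $k$ runs
have total weight $2$. Words of length at most $n$ have at most $n$
runs, and hence total weight at most $2n+1$. If $P$ is the law of $Y$,
Jensen's inequality gives
\[
H(Y)+\E\log Q(Y)=\E\log\frac{Q(Y)}{P(Y)}\le\log(2n+1).
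\]
Finally,
\[
-\log Q(y)=(1-\beta)|y|+B(y)+k\log Z,
\]
and $k\log Z\le n\log Z$ because $Z\ge1$. Taking expectations proves
the lemma.
\end{IEEEproof}

\end{document}
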